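\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title[Curvature of critical knots]{Critical knots of the scale-invariant O'Hara energies\\ have continuous curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical knots of the O'Hara energies $\mathcal O^{\alpha,p}$ with $\alpha p=4$. Apart from the M\"obius energy ($p=2$), the best regularity known so far is $C^{1,\sigma}$ for an unspecified $\sigma>0$, and only for $p>2$. We prove that for every $p>1$ critical knots are of class $C^2$, and of class $C^\infty$ on an open dense set. They are smooth everywhere if their curvature has no zero, or if $p$ is an even integer.

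The main step is a maximum principle for the curvature. It holds although the Euler--Lagrange equation is a degenerate nonlocal system, and it rests on the decomposition of a variance and on Hardy's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=\R/\mathbb Z$ and $n\ge2$. O'Hara \cite{OH91,OH92} assigned to a closed curve $\gamma:\T\to\R^n$ the energies
\[
\mathcal O^{\alpha,p}(\gamma)=\int_\T\int_\T\Big(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{\mathcal D_\gamma(x,y)^\alpha}\Big)^{p/2}|\gamma'(x)|\,|\gamma'(y)|\,dx\,dy,
\]
where $\mathcal D_\gamma$ is the distance along the curve; the exponents are normalized as in \cite{BRS22}. We treat the scale-invariant family $\alpha p=4$. Smooth embedded curves have finite energy exactly when $p>1$, so this is the natural range of the parameter. The case $p=2$ is the M\"obius energy.

By a \emph{knot} we mean an injective Lipschitz curve with $|\gamma'|=1$; by scale invariance this covers all parametrizations of constant speed. A knot is \emph{critical} if its energy is finite and $\frac d{dt}\big|_{t=0}\mathcal O^{\alpha,p}(\gamma+t\varphi)=0$ for all $\varphi\in C^\infty(\T,\R^n)$. For $p\ne2$ the best result on critical knots that we know of is the following.

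\begin{theorem}[Blatt--Reiter--Schikorra \cite{BRS22}]\label{th:brs}
If $\alpha p=4$ and $p\ge2$, critical knots in $\R^3$ belong to $C^{1,\sigma}$ for some $\sigma>0$.
\end{theorem}

This leaves open whether a critical knot has a curvature at all. We show that it does, in the whole range of $p$.

\begin{mtheorem}\label{th:main}
Let $p>1$, $\alpha p=4$, and let $\gamma$ be a critical knot of $\mathcal O^{\alpha,p}$ in $\R^n$.
\begin{enumerate}
\item The knot $\gamma$ is of class $C^2$.
\item Let $Z=\{z:\gamma''(z)=0\}$. Then $\gamma$ is of class $C^\infty$ on the open dense set
\[
U=\{z\in\T:\ z\notin\partial Z\text{ and }z+\tfrac12\notin\partial Z\}.
\]
In particular, $\gamma$ is smooth if its curvature does not vanish.
\item If $p$ is an even integer, then $\gamma\in C^\infty(\T,\R^n)$.
\end{enumerate}
\end{mtheorem}

Theorem~\ref{th:main} falls short of smoothness for all $p$ in one respect. If $p$ is not even, the nonlinearity in the equation is not smooth where the curvature vanishes, and $\mathcal D_\gamma$ couples each point to its antipode. We do not decide whether the exceptional set $\T\setminus U$ can be nonempty, or whether $\gamma$ can be singular there.

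\subsection*{Known results for O'Hara energies}
Freedman, He and Wang \cite{FHW} used M\"obius invariance to prove that local minimizers of $\mathcal O^{2,2}$ are $C^{1,1}$, and He \cite{He} improved this to $C^\infty$. Blatt, Reiter and Schikorra \cite{BRS16} proved that every critical knot of $\mathcal O^{2,2}$ in $\R^n$ is smooth; analyticity is due to Blatt and Vorderobermeier \cite{BV}. The energies with $p=2<\alpha<3$ are treated in \cite{BR,V}. We take the case $p=2$ of Theorem~\ref{th:main} from \cite{BRS16}, and \emph{assume $p\ne2$ from now on}.

For $p>2$, the energy space was identified by Blatt \cite{Bl}, and variational formulae were given by Kawakami and Nagasawa \cite{KN}. Smoothness was not expected in this case, see the introduction of \cite{BRS16}, and in \cite{BRS22} the question of higher regularity is tied to the corresponding question for the fractional $p$-Laplacian. For that operator there are strong results in the scalar case, such as \cite{BL,GJS}, but much less is known for systems. See \cite{MMS} for a Lipschitz estimate for minimizing $W^{1/p,p}$-harmonic maps between circles when $p$ is slightly below $2$.

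\subsection*{Main ideas behind Theorem~\ref{th:main}}
As in \cite{BRS16,BRS22}, we work with the tangent $u=\gamma'$ and express the energy through the variance of $u$ on intervals. Unlike \cite{BRS22}, we also keep the component of the Euler--Lagrange equation that is parallel to $u$. The equation then reads $\cL u+\tau u=g$, where $\cL$ is monotone and, for $p>2$, the \emph{tension} $\tau$ is positive.

In Section~\ref{s:initial} we first prove H\"older continuity of $u$ for all $p>1$, without using Theorem~\ref{th:brs}. We use the conservation law of sphere-valued maps and a paraproduct, following the ideas of \cite{Hel,CLMS,DR,Sch}. Difference quotients, in the spirit of \cite{BL}, then give $C^2$-regularity for $p<2$ and quickly lead to bounded curvature for $p\ge4$.

For $2<p<4$ they do not suffice. Here we evaluate the differentiated equation at a maximum point of the curvature, as in Bernstein's method. The resulting expression has no evident sign. The main new ingredient is Lemma~\ref{la:key}, which shows that it has the right sign after integration over all scales. Continuity of the curvature (Section~\ref{s:cont}) follows from an alternative between a degenerate and a nondegenerate regime, of the kind familiar from the $p$-Laplacian \cite{Uh}. Higher derivatives are estimated in Section~\ref{s:smooth}.

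\subsection*{Notation}
Throughout, $q=p-2$, $\bt=1-\theta$, $t^+=\max(t,0)$, $f^h=f(\cdot+h)$ and $\Delta_hf=f^h-f$. We identify functions on $\T$ with periodic functions. Intervals are written $I=[x,y]$, with $D=y-x$ and $dI=dx\,dD$. Unless other limits are indicated, $\iint\cdots dI$ runs over $x\in\T$ and $0<D<\frac12$. We write $\av f_I$ for the mean value, $\|f\|_{r,I}=\av{|f|^r}_I^{1/r}$, and $\osc_If=\|f-\av f_I\|_{2,I}$. Note that
\begin{equation}\label{eq:mono}
|I|\,(\osc_If)^2\le|I'|\,(\osc_{I'}f)^2\qquad\text{for }I\subset I'.
\end{equation}
The constants $c,C$ and those hidden in $\lesssim$ and $\approx$ may depend on $p$ and $\gamma$. For Besov spaces we use their description by differences and the embedding $B^s_{r,\ell}\subset B^{s-1/r}_{\infty,\ell}$, see \cite{Tr}.

\section{The Euler--Lagrange equation}\label{s:EL}

Let $\gamma$ be a critical knot, $u=\gamma'$, $m_I=\av u_I$, and
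\[
a_I=(\osc_Iu)^2=1-|m_I|^2=1-|\gamma(y)-\gamma(x)|^2/D^2 .
\]
Then $\mathcal O^{\alpha,p}(\gamma)=2\iint G(a_I)D^{-2}dI$ with $G(a)=((1-a)^{-\alpha/2}-1)^{p/2}\gtrsim a^{p/2}$. Hence $u$ belongs to the algebra $\cX$ of bounded maps $\phi$ with $\iint(\osc_I\phi)^pD^{-2}dI<\infty$. By \eqref{eq:mono}, $a_I^{p/2}$ is controlled by the part of this integral coming from intervals $I'\supset I$ with $|I'|\le2D$. So $a_I\to0$ uniformly as $D\to0$, and injectivity gives $a_I\le a_0<1$ for all $D\le\frac12$.

For a map $w$ put $\sigma_I=\sqrt{12}\,\osc_Iw/D$, which equals $|w'|$ if $w$ is affine. Define
\[
\cL_{r,R}w(z)=\iint_{I\ni z,\ r<D<R}\sigma_I^q\,\big(w(z)-\av w_I\big)D^{q-3}\,dI,\qquad\cL=\cL_{0,1/2}.
\]
The weak form is as follows. Let $K_Iw=(w(x+D\,\cdot)-\av w_I)/D\in L^2(0,1)$ and $\cB(K)=12^{q/2}\|K\|^qK$. Then
\begin{equation}\label{eq:weak}
\int\cL_{r,R}w\cdot\phi=\iint_{r<D<R}\big(\cB(K_Iw),K_I\phi\big)_{L^2}D^q\,dI .
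\end{equation}
We will use the standard inequalities
\begin{equation}\label{eq:B}
\begin{gathered}
(\cB(K)-\cB(K'),K-K')\approx(\|K\|+\|K'\|)^q\|K-K'\|^2\approx\big\|\|K\|^{q/2}K-\|K'\|^{q/2}K'\big\|^2,\\
\|\cB(K)-\cB(K')\|\lesssim(\|K\|+\|K'\|)^q\|K-K'\| .
\end{gathered}
\end{equation}
With $c_1=(24/\alpha)^{q/2}$, let
\[
P_1=c_1G^{q/p},\quad P_2=c_1G',\quad P_3=\tfrac12c_1G,\qquad A_1=P_1-(12a)^{q/2},\quad A_2=P_2-(12a)^{q/2}.
\]
Each of $A_1,A_2,P_3$ is $a^{p/2}$ times a smooth function on $[0,1)$, and $A_1\ge0$ if $q>0$.

\begin{proposition}\label{pr:EL}
There is $\lambda\in\R^n$ such that for all $\phi\in\cX$
\begin{equation}\label{eq:EL0}
\iint\Big[P_1(a_I)\av{u\cdot\phi}_I-P_2(a_I)\,m_I\cdot\av\phi_I+P_3(a_I)\big((u\cdot\phi)(x)+(u\cdot\phi)(y)\big)\Big]\frac{dI}{D^2}=\lambda\cdot\int_\T\phi ,
\end{equation}
where the bracket is zero if $a_I=0$. Equivalently,
\begin{equation}\label{eq:EL}
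\cL u+\tau u=g,
\end{equation}
where $\tau,g\in L^1$ are given by
\begin{align*}
\tau(z)&=\iint_{I\ni z}A_1(a_I)\frac{dI}{D^3}+\int_0^{1/2}\big(P_3(a_{[z,z+D]})+P_3(a_{[z-D,z]})\big)\frac{dD}{D^2},\\
g(z)&=\lambda+\iint_{I\ni z}A_2(a_I)\,m_I\frac{dI}{D^3}.
\end{align*}
If $q>0$, then $\tau\ge\tau_0$ for a constant $\tau_0>0$.
\end{proposition}

\begin{proof}
Let $\phi=\varphi'$ be smooth and $u_t=u+t\phi$. For $\gamma+t\varphi$ and the arc over $I$, let $b_t^2$ be one minus the squared ratio of chord to arc length. This is the variance of $u_t/|u_t|$ for the probability measure proportional to $|u_t|\,ds$ on $I$. Hence $b_t+|\partial_tb_t|\lesssim\sqrt{a_I}+D$ for small $t$, and $b_t$ stays away from $1$. It follows that the integrand of the energy is Lipschitz in $t$, with the integrable constant $C(\sqrt{a_I}+D)^pD^{-2}$. (For $D\ge\frac14$ it is the minimum of two such functions, one for each arc.) So we may differentiate under the integral.

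At $t=0$ the length of the arc has derivative $D\av{u\cdot\phi}_I$, and $b_t^2$ has derivative $2(1-a_I)\av{u\cdot\phi}_I-2m_I\cdot\av\phi_I$. Since $(1-a)G'-G=G^{q/p}$, the first variation is $4/c_1$ times the left side of \eqref{eq:EL0}. It vanishes when $\int\phi=0$, which gives \eqref{eq:EL0} and \eqref{eq:EL} for smooth $\phi$. Mollification extends them to $\cX$.

Finally, $a_{[z,z+1/2]}>0$ for each $z$, since otherwise both halves of the knot would be the same segment. By continuity, the second integral in $\tau$ has a positive lower bound.
\end{proof}

\section{Initial regularity}\label{s:initial}

The result of this section is the following.

\begin{proposition}\label{pr:initial}
If $1<p<2$, then $u\in C^{1,1-p/2}$. If $p>2$, then $u\in H^1$ and $\tau,g\in C^1$.
\end{proposition}

\subsection{H\"older continuity}
Let $r_j=2^{-j}$, $o_j(z)=\osc_{B_{r_j}(z)}u$ and $d_j=2^{j/p}\|o_j\|_{L^p}$. Say that $I$ has generation $j$ if $r_{j+1}<D\le r_j$, and let $e_j$ be the integral of $a_I^{p/2}D^{-2}$ over this generation. By \eqref{eq:mono},
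\[
d_{j+2}^p\lesssim e_j\lesssim d_j^p,\qquad o_j(z)\lesssim o_{j-1}(z')\ \text{ if }|z-z'|\le r_j,\qquad\|o_j\|_\infty\lesssim d_{j-1}.
\]
In particular $\sum d_j^p<\infty$.

\begin{lemma}\label{la:holder}
The map $u$ is H\"older continuous.
\end{lemma}

\begin{proof}
By Campanato's criterion it suffices to show $d_j^p\lesssim2^{-\delta j}$ for some $\delta>0$. Take $\delta$ small and $J$ so large that $\|o_k\|_\infty\le\delta$ for $k\ge J-3$. Below, only the constants $C_J$ depend on $\delta$ and $J$, and no constant depends on the integer $N\ge J$. Let $u_k$ be the mollification of $u$ at scale $r_k$. Put
\[
\chi_k=2^{\delta(N-|k-N|)},\qquad\Omega=\sum_{k\ge J}\chi_k\,u_k\wedge(u_{k+1}-u_k),\qquad\text{where }(v\wedge w)\xi=v\,(w\cdot\xi)-w\,(v\cdot\xi).
\]
Then $\Omega$ is bounded and skew-symmetric, and $\|\Omega\|_{L^2}\lesssim\sum2^{\delta k}\|o_k\|_{L^2}\lesssim1$.

Define $O_{k,j}(x)=\|o_k\|_{4,B_{r_j}(x)}$ for $k\ge j$, and $O_{k,j}(x)=2^{k-j}o_{k-1}(x)$ for $k<j$. With $\varsigma=\min(\frac14,\frac1p,1-\frac1p)$ we have
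\[
2^{j/p}\|O_{k,j}\|_{L^p}\lesssim2^{-\varsigma|k-j|}d_{k-1}.
\]
This is immediate for $k<j$, and it follows from Jensen's inequality if $k\ge j$ and $p\ge4$. If $k\ge j$ and $p<4$, interpolate between $L^p$ and the bound $\sup_{B_{r_j}(x)}o_k\lesssim2^{(k-j)/p}\|o_{k-1}\|_{p,B_{2r_j}(x)}$. Set
\[
S_j=\sum_{k\ge J-1}(1+|k-j|)\,2^{\delta|k-j|}\,O_{k,j}.
\]

Let $I$ have generation $j\ge J$, and write $m=m_I$, $a=a_I$, $\xi=u-m$. We have
\[
\Omega-\chi_j\,m\wedge(u-u_J)=\sum_{k\ge J}(\chi_ku_k-\chi_jm)\wedge(u_{k+1}-u_k).
\]
On $I$, the first factor is $\lesssim\delta\chi_j(1+|k-j|)2^{\delta|k-j|}$. Moreover $|u_{k+1}-u_k|+r_k|u_k'|+r_k|u_{k+1}'|\lesssim o_k$. Estimating the terms with $k\ge j$ by their size, and the others by their derivative, we find
\[
\osc_I(\Omega-\chi_j\,m\wedge u)\lesssim\chi_j\big(\delta S_j(x)+2^{J-j}\big).
\]
In particular $\Omega\in\cX$. Next, $|u|=1$ gives $2m\cdot\xi=a-|\xi|^2$. By telescoping, $\|\xi\|_{4,I}\lesssim S_j(x)$, and by the John--Nirenberg inequality, $\|\xi\|_{4,I}\lesssim\delta$. Hence $\av{(m\cdot\xi)^2}_I\lesssim\sqrt a\,\|\xi\|_{4,I}^2\lesssim\delta\sqrt a\,S_j(x)$. Now use
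\[
m\cdot\av{\Omega u}_I=m\cdot\av{(\Omega-\av\Omega_I)\xi}_I,\qquad m\cdot(m\wedge\xi)\xi=|m|^2|\xi|^2-(m\cdot\xi)^2,
\]
to obtain
\[
m\cdot\av{\Omega u}_I\ge\chi_j\Big[(1-a_0)a-C\sqrt a\,\big(\delta S_j(x)+2^{J-j}\big)\Big].
\]

Test \eqref{eq:EL0} with $\phi=\Omega u$. As $u\cdot\phi=0$, only the term with $P_2\approx a^{q/2}$ remains on the left. The generations $j<J$ and the right side are bounded by $C_J\|\Omega\|_{L^2}$. H\"older's inequality therefore gives
\[
\sum_{j\ge J}\chi_jd_j^p\le C_J+C\sum_{j\ge J}\chi_jd_j^{p-1}\Big(\delta\sum_{k\ge J-1}2^{-\varsigma|k-j|/2}d_{k-1}+2^J2^{-j(1-1/p)}\Big).
\]
Since $\chi_j\le2^{\delta|k-j|}\chi_k$ and $\chi_j\le2^{\delta j}$, Young's inequality yields $\sum\chi_jd_j^p\le C_J$ if $\delta$ is small. The term $j=N$ is the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:initial}}
Let $\xi=\Delta_hu$ and $\mathcal V_D(x)=\|K_Iu\|^{q/2}K_Iu$. Put $Q(h)=\int_0^{1/2}Q_D(h)\,dD$, where
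\[
Q_D(h)=D^q\int_\T\|\Delta_h\mathcal V_D\|^2dx\approx D^{-2}\int_\T(a+a^h)^{q/2}(\osc_I\xi)^2\,dx .
\]
Apply $\Delta_h$ to \eqref{eq:EL} and test with $\xi$. From $|u|=1$ and $|m|^2=1-a$ we get
\[
2\Delta_h(\tau u)\cdot\xi=(\tau+\tau^h)|\xi|^2,\qquad2\Delta_h(A_2m)\cdot\Delta_hm=(A_2+A_2^h)|\Delta_hm|^2-\Delta_hA_2\,\Delta_ha .
\]
We have $|\Delta_ha|\le2|\Delta_hm|$ and $|\Delta_ha|\lesssim(a+a^h)^{1/2}\osc_I\xi$, so the last term is $\lesssim(a+a^h)^{(q+1)/2}|\Delta_hm|\osc_I\xi$. By \eqref{eq:B} and Young's inequality,
\begin{equation}\label{eq:dq}
cQ(h)+\int(\tau+\tau^h)|\xi|^2\le C\iint(a+a^h)^{p/2}|\Delta_hm|^2\frac{dI}{D^2}.
\end{equation}
If $u\in C^\vartheta$, then $Q(h)\lesssim\|\xi\|_\infty^2\lesssim h^{2\vartheta}$. We combine this with the telescoping estimate
\begin{equation}\label{eq:tele}
\|\Delta_h^2u\|_{L^r}=\|\Delta_h\xi\|_{L^r}\lesssim\int_0^{4h}\big\|\osc_{[x,x+D]}\xi\big\|_{L^r(dx)}\frac{dD}D .
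\end{equation}

\emph{The case $q<0$.} If $u\in C^\vartheta$ with $\vartheta\le1$, then $(a+a^h)^{q/2}\gtrsim D^{q\vartheta}$. So \eqref{eq:tele} gives $\|\Delta_h^2u\|_{L^2}^2\lesssim h^{1-q\vartheta}Q(h)\lesssim h^{1+(2-q)\vartheta}$, and $u\in B^{\vartheta(1-q/2)}_{\infty,\infty}$. Starting from Lemma~\ref{la:holder}, finitely many steps show that $u$ is Lipschitz. One more step gives $u\in C^{1,-q/2}$.

\emph{The case $q>0$.} Now $\|\osc_I\xi\|_{L^p(dx)}^p\lesssim D^2Q_D(h)$. If $Q(h)\lesssim h^\omega$ with $0<\omega<2$, then \eqref{eq:tele} gives $u\in B^{(1+\omega)/p}_{p,\infty}$. Thus $u\in C^\vartheta$ with $\vartheta=\omega/p$, and $e_j\lesssim r_j^b$ for each $b<\min(\omega,p-1)$. Insert this and $|\Delta_hm|\lesssim\min(h^\vartheta,hD^{\vartheta-1})$ into \eqref{eq:dq}. We obtain $Q(h)+\|\xi\|_{L^2}^2\lesssim h^{\omega'}$ whenever
\[
\omega'\le2\quad\text{and}\quad\omega'<\min(\omega,p-1)+2\omega/p .
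\]
As $(p-1)(1+2/p)>2$, finitely many steps lead to $Q(h)+\|\xi\|_{L^2}^2\lesssim h^2$. In particular $u\in H^1$.

By Fatou's lemma, $E(D)=D^q\|\partial_x\mathcal V_D\|_{L^2}^2$ is integrable, and $Q_D(h)\le h^2E(D)$. Then \eqref{eq:tele} gives
\[
h^{-3/p}\|\Delta_h^2u\|_{L^p}\lesssim\int_0^{4h}(D/h)^{1/p}\,(DE(D))^{1/p}\,\frac{dD}D ,
\]
and the right side lies in $L^p(dh/h)$. So $u\in B^{3/p}_{p,p}\subset B^{2/p}_{\infty,p}$. In terms of the modulus of continuity $\omega_u$, this means $\int_0^1\omega_u(D)^pD^{-3}dD<\infty$.

Differentiating $\iint_{I\ni z}$ in $z$ produces integrals over the intervals with endpoint $z$. Also $\partial_xa_{[x,x+D]}=(|u(y)-m|^2-|u(x)-m|^2)/D$. Hence $\tau'$ and $g'$ are integrals over $D$ of continuous functions of $z$ which are bounded by $C\omega_u(D)^pD^{-3}$. So $\tau,g\in C^1$.\qed

\section{A maximum principle for the curvature}\label{s:max}

In this section we prove that the curvature vector $\kappa=u'$ is bounded.

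\begin{theorem}\label{th:lip}
If $p>2$, then $u$ is Lipschitz continuous.
\end{theorem}

\begin{proof}[Proof for $q\ge2$]
Since $H^1\subset B^{1/2}_{\infty,2}$, we have $\int_0^1\omega_u^qD^{-2}dD<\infty$, and \eqref{eq:EL} holds pointwise. Write $\cL_{\delta,1/2}u=Tu-V$, where $T\ge0$ and $V$ are Lipschitz. Taking differences in $(T+\tau)u=g+V-\cL_{0,\delta}u$ gives
\[
\tau_0\|\Delta_hu\|_\infty\le C_\delta h+C\|\Delta_hu\|_\infty\int_0^\delta\omega_u^qD^{-2}\,dD .
\]
For small $\delta$ the last term can be absorbed.
\end{proof}

\subsection{The differentiated operator}
Let $q>0$ and let $w$ be Lipschitz. For a point $z$ and a length $D$ put
\[
\sigma_+=\sigma_{[z,z+D]},\quad\sigma_-=\sigma_{[z-D,z]},\quad\beta_\pm=2\int_0^1(1-t)\,w'(z\pm tD)\,dt,\quad\bar s=\int_0^1\sigma_{[z-\bt D,z+\theta D]}^q\,d\theta .
\]
The means of $w$ over $[z,z+D]$ and $[z-D,z]$ are $w(z)\pm\frac D2\beta_\pm$. So for $0<r<R$,
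\begin{equation}\label{eq:N}
(\cL_{r,R}w)'(z)=\int_r^R\cN(z,D)D^{q-2}dD,\qquad\cN=\bar s\,w'(z)-\tfrac12\big(\sigma_+^q\beta_++\sigma_-^q\beta_-\big).
\end{equation}
If $w'$ is Lipschitz, then $|\cN|\lesssim D$. To see this, use that all $\sigma$'s equal $|w'(z)|+O(D)$ and $\beta_\pm=w'(z)+O(D)$, and distinguish whether $|w'(z)|\lesssim D$ or not.

\begin{lemma}\label{la:key}
Let $w:\R\to\R^n$ be bounded and Lipschitz, with $w'$ Lipschitz near $z=0$ and $e=w'(0)$ a unit vector. Put $b_\pm=e\cdot\beta_\pm$ and $\mathcal E=\int_\R(|w'(t)|-1)^+|t|^{q-2}dt$.
\begin{enumerate}
\item If $0<q<1$, then $\displaystyle\int_0^\infty e\cdot\cN\,D^{q-2}dD\ge c\sum_\pm\int_0^\infty(1-b_\pm^+)^+D^{q-2}dD-C\mathcal E$.
\item If $q=1$ and $|w'|\le1$ outside a compact set, then $\displaystyle\int_0^\infty e\cdot\cN\,\frac{dD}D\ge\frac1{12}-C\mathcal E$.
\item If $1<q<2$ and $|w'|\le1$, then $\displaystyle\frac12\sum_\pm\int_0^\infty\sigma_\pm^qb_\pm D^{q-2}dD\le(1-c)\int_0^\infty\bar s\,D^{q-2}dD$.
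\end{enumerate}
Here $c>0$ depends only on $q$, and $C$ only on $q$ and a bound for $|w'|$.
\end{lemma}

\begin{proof}
Assume first $|w'|\le1$, so that all $\sigma$'s and $|\beta_\pm|$ are at most $1$. Splitting the variance on $I=[-\bt D,\theta D]$ at the origin gives
\begin{equation}\label{eq:split}
\sigma_I^2=\theta^3\sigma_+(\theta D)^2+\bt^3\sigma_-(\bt D)^2+3\theta\bt\,\big|\theta\beta_+(\theta D)+\bt\beta_-(\bt D)\big|^2 .
\end{equation}
The weights $\theta^3,\bt^3,3\theta\bt$ add up to $1$. On either side let $\nu(y)=2\int_0^1t\,w'(\pm ty)\,dt$, and drop the index $\pm$. Then $|\nu|\le1$, and differentiation in $y$ verifies
\begin{equation}\label{eq:nu}
y\beta(y)=\int_0^y\nu(t)\,dt,\qquad y^3\sigma(y)^2=3\int_0^yt^2|\nu(t)|^2dt .
\end{equation}
Part (3) is deduced from these identities in Appendix~\ref{a:ineq}.

Let $0<q<1$ and write $[f]=\int_0^\infty f(y)y^{q-2}dy$. By \eqref{eq:split} and the concavity of the square root,
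\[
1-\sigma_I\le\theta^3(1-\sigma_+)+3\theta^2\bt(1-b_+)+\bt^3(1-\sigma_-)+3\theta\bt^2(1-b_-).
\]
The substitution $y=\theta D$ turns $D^{q-2}dD$ into $\theta^{1-q}y^{q-2}dy$. Therefore
\[
\Big[1-\int_0^1\sigma_I\,d\theta\Big]\le\sum_\pm\Big(\frac{[1-\sigma_\pm]}{5-q}+\frac{3[1-b_\pm]}{(4-q)(5-q)}\Big).
\]
By \eqref{eq:nu}, $1-\sigma\le3y^{-3}\int_0^yt^2(1-|\nu|)\,dt$ and $1-|b|\ge y^{-1}\int_0^y(1-|\nu|)\,dt$. Fubini's theorem gives the Hardy inequality
\[
[1-\sigma]\le\frac3{4-q}\,[1-|\nu|]\le\frac{3(2-q)}{4-q}\,[1-|b|].
\]
Since $(2-q)(1-|b|)+1-b\le(3-q)(1-b^+)$, we arrive at
\begin{equation}\label{eq:core}
\Big[\int_0^1\sigma_I\,d\theta-\tfrac12(b_+^++b_-^+)\Big]\ge\frac{(1-q)(2-q)}{2(4-q)(5-q)}\sum_\pm[1-b_\pm^+].
\end{equation}
For bounded $w$ the integrand on the left is $O(\min(D,1/D))$, and $(1-q)[1-b_\pm^+]\to1$ as $q\uparrow1$. So \eqref{eq:core} holds for $q=1$ with $\frac1{12}$ on the right.

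In general, apply \eqref{eq:core} to a primitive $\tilde w$ of $w'/\max(1,|w'|)$; in case (2), $\tilde w$ is bounded. At scale $D$, the quantities $\sigma,\beta$ of $w$ and $\tilde\sigma,\tilde\beta$ of $\tilde w$ differ by at most $C\zeta(D)$, where $\zeta(D)=D^{-1}\int_{-D}^D(|w'|-1)^+$. Hence
\[
\sigma_I^q\ge\min(\sigma_I,1)\ge\tilde\sigma_I-C\zeta,\qquad\sigma_\pm^qb_\pm\le\tilde b_\pm^++C\zeta .
\]
As $[\zeta]\le C\mathcal E$, parts (1) and (2) follow.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lip} for \texorpdfstring{$0<q<2$}{0<q<2}}
We freeze $\tau$ and $g$, drop the constraint $|u|=1$, and add viscosity. Let $\tau_\eps\ge\tau_0$ and $g_\eps$ be mollifications; they converge in $C^1$. The equation
\begin{equation}\label{eq:visc}
-\eps w''+\cL w+\tau_\eps w=g_\eps
\end{equation}
belongs to a strictly convex coercive functional on $H^1(\T,\R^n)$, so it has a solution $w=w_\eps$. Subtract \eqref{eq:EL} and test with $w-u$. By monotonicity, $\tau_0\|w-u\|_{L^2}^2\le\frac\eps4\|u'\|_{L^2}^2+o(1)\|w-u\|_{L^2}$. Thus $w_\eps\to u$ in $L^2$, and it suffices to bound $w_\eps'$ uniformly.

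We first check that $w\in C^3$. As $w\in H^1\subset C^{1/2}$, we have $\|\cL w\|_{L^2}\le C_\eps\int_0^1D^{q/2-1}dD$, so $w\in C^1$. Then $\cL w$ is continuous, so $w\in C^2$. Then $|\cN|\le C_\eps D$, so $\cL w\in C^1$ by \eqref{eq:N}, and $w\in C^3$.

At a maximum point of $|w|$ we have $w\cdot\cL w\ge0\ge w\cdot w''$. Hence $|w|\le\|g\|_\infty/\tau_0$. Now let $M=\max|w'|>0$ be attained at $z=0$, say, and let $w'(0)=Me$. Then $e\cdot w'''(0)\le0$, and the derivative of \eqref{eq:visc} gives
\begin{equation}\label{eq:atmax}
\int_0^{1/2}e\cdot\cN(0,D)\,D^{q-2}dD+\tau_0M\le C .
\end{equation}
Since $w$ is bounded, all $\sigma$'s and $|\beta_\pm|$ are at most $C/D$.

\emph{The case $q\le1$.} The scales $D>\frac12$ contribute at most $C(M+1)$ to the integral of $\cN$. Apply Lemma~\ref{la:key} to $w/M$, for which $\mathcal E=0$ and $b_\pm\le\frac12$ when $D\ge C/M$. We get $cM^2\le C(M+1)$.

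\emph{The case $1<q<2$.} Put $t(Y)=\int_0^Y\bar s\,D^{q-2}dD$. For $Y\le\frac1{16}$ let $I_Y=[-2Y,2Y]$. Choose $Y_\pm\in[Y,2Y]$ with $|w(\pm Y_\pm)-\av w_{I_Y}|\le2\osc_{I_Y}w$. Let $\tilde w$ be the continuous map which equals $w$ on $[-Y_-,Y_+]$ and is constant on either side. By \eqref{eq:mono}, the scales $D>Y$ contribute at most
\[
C(\osc_{I_Y}w)^q/Y\le C\big(t(8Y)-t(Y)\big)
\]
to $\int\bar s\,D^{q-2}dD$ for $\tilde w$. They contribute at most $CY^{-2}$ to $\int\sigma_\pm^q|\beta_\pm|D^{q-2}dD$, both for $w$ and for $\tilde w$. So \eqref{eq:atmax} and Lemma~\ref{la:key}(3), applied to $\tilde w/M$, yield
\[
\tau_0+c\,t(Y)\le CY^{-2}/M+C\big(t(8Y)-t(Y)\big).
\]
Let $Y_j=8^{-j}/2$. If $M\ge2CY_N^{-2}/\tau_0$, then $t(Y_{j-1})-t(Y_j)\ge c'(1+t(Y_j))$ for $1\le j\le N$. Hence $t(Y_0)-t(Y_1)\ge c'(1+c')^{N-1}$. But $t(Y_0)-t(Y_1)\le C\|w\|_\infty^q$. This bounds $N$, and therefore $M$.\qed

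\section{Continuity of the curvature: Proof of Theorem~\ref{th:main}(1)}\label{s:cont}

For $q<0$ the claim is contained in Proposition~\ref{pr:initial}. For $q>1$ we may let $r\to0$ in \eqref{eq:N}. This gives $(\cL u)'=T\kappa-F$ with continuous functions $T\ge0$ and $F$, so $\kappa=(F+g'-\tau'u)/(T+\tau)$ is continuous.

Let $0<q\le1$. It suffices to show that $\kappa$ has an essential limit at each point $z_0$.

\subsection{Two tools}
The first tool is a Caccioppoli inequality.

\begin{lemma}\label{la:cacc}
Let $v$ be Lipschitz on $\R$ with $(\cL_{0,1}v)'=f\in L^2_{\rm loc}$. Let $k\in\R^n$ and $\eta\in C_c^\infty(B_R)$. Then
\[
c\iint_{D<1}\eta(x)^2\sigma_I^q(\osc_Iv')^2D^{q-2}dI\le\int\eta^2f\cdot(v'-k)+C\int_{B_{R+1}}|v'-k|^2,
\]
where $C$ depends only on $q$, $\eta$ and a bound for $|v'|$.
\end{lemma}

\begin{proof}
Let $\xi=\Delta_hv/h-k$, and test $\Delta_h\cL_{0,1}v/h$ with $\eta^2\xi$. We have
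\[
\|K_I(\eta^2\xi)-\eta(x)^2K_I\xi\|\le C(|\eta(x)|+D)\|\xi\|_{2,I},\qquad D\|K_I\xi\|\le\|\xi\|_{2,I}.
\]
Use \eqref{eq:weak}, \eqref{eq:B} and Young's inequality, and let $h\to0$.
\end{proof}

The second tool localizes the maximum principle. The maps $w_\eps$ are uniformly Lipschitz, so they converge uniformly to $u$. Put
\[
M_0=\lim_{r\to0}\,\limsup_{\eps\to0}\,\sup_{B_r(z_0)}|w_\eps'| .
\]
If $M_0=0$, then $\kappa$ has essential limit $0$ at $z_0$. So assume $M_0>0$; constants may now depend on $M_0$. Given a small $\delta>0$, choose $r_0$ such that $|w_\eps'|<M_0+\delta$ on $B_{r_0}(z_0)$ for small $\eps$, and let $r\ll r_0$. Along a sequence $\eps\to0$ we have $\sup_{B_{r/2}(z_0)}|w'_\eps|>M_0-\delta$. Hence $|w_\eps'(z)|-4\delta|z-z_0|^2/r^2$ attains its maximum over $B_{r_0}(z_0)$ at a point $z_\eps\in B_r(z_0)$. Write $w_\eps'(z_\eps)=Me$ with $|e|=1$. Then $|M-M_0|\le2\delta$, and
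\begin{gather}
|w_\eps'(z_\eps+t)|\le M+C\delta\min(|t|/r,1)\qquad\text{for }|t|\le r_0/2,\label{eq:loc1}\\
\int_0^{1/2}e\cdot\cN\,D^{q-2}dD+\tau_\eps M\le e\cdot(g_\eps'-\tau_\eps'w_\eps)+8\eps\delta/r^2\qquad\text{at }z_\eps.\label{eq:loc2}
\end{gather}

\subsection{The case \texorpdfstring{$0<q<1$}{0<q<1}}
By \eqref{eq:loc1}, the excess $\mathcal E$ of $w_\eps(z_\eps+\cdot)/M$ is at most $C\delta r^{q-1}+Cr_0^{q-1}$. If $r$ is small enough, Lemma~\ref{la:key}(1) and \eqref{eq:loc2} give $\sum_\pm\int(M-b_\pm^+)^+D^{q-2}dD\le C\delta r^{q-1}$ for small $\eps$. So there is $D\in[4r,8r]$ with $b_\pm\ge M_0-C\delta$ on both sides. Along a subsequence these inequalities pass to $u$. Since $|\kappa|\le M_0+\delta$ near $z_0$, we conclude that for all small $r$ there is a unit vector $e$ with
\begin{equation}\label{eq:flat}
\|\kappa-M_0e\|_{2,B_{2r}(z_0)}^2\le C\delta .
\end{equation}
We show that this flatness persists at smaller scales. Let $d\mu=(1+|t|)^{q-2}dt$, and set
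\[
k(z,r)=\av\kappa_{B_r(z)},\qquad X(z,r)=\|\kappa(z+r\,\cdot)-k(z,r)\|_{L^2(\mu)}+r^{1-q}.
\]

\begin{lemma}\label{la:decay}
For each $\eta_0>0$ there is $\delta_0>0$ such that $|k(z,r)|\ge M_0/2$ and $X(z,r)\le\delta_0$ imply $\osc_{B_r(z)}\kappa\le\eta_0X(z,r)$.
\end{lemma}

\begin{proof}
Suppose the claim fails for $z_i,r_i$ with $\delta_i=X(z_i,r_i)\to0$. Let $v_i=u(z_i+r_i\,\cdot)/r_i$, and write $v_i'=k_i+\delta_i\xi_i$ with $k_i=k(z_i,r_i)$. We may assume $k_i\to k\ne0$ and $\xi_i\rightharpoonup\xi$ in $L^2(\mu)$. Since $(\cL u)'$ is bounded, rescaling gives
\begin{equation}\label{eq:resc}
(\cL_{0,1}v_i)'+\int_1^\infty\cN(\cdot,D)D^{q-2}dD=O(r_i^{1-q})\qquad\text{in }L^\infty .
\end{equation}
The right side is $O(\delta_i)$. We need it to be $o(\delta_i)$, so we distinguish two cases. If $r_i^{1-q}=o(\delta_i)$, nothing is to be done. In general, the right side divided by $\delta_i$ is, up to $o(1)$ locally uniformly, the sum of a constant and of $-r_i^{1-q}\delta_i^{-1}\tau\,(v_i'-k_i)$, because $\tau$, $\tau'$, $g'$ and $u$ are continuous, and the scales $D>\frac12$ of the original equation contribute a term of the same form. The second summand tends to zero in $L^2_{\rm loc}$. So the right side of \eqref{eq:resc}, divided by $\delta_i$, converges along a subsequence to a constant $f_0$ in $L^2_{\rm loc}$.

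The maps $K\mapsto\|K\|^q$ and $\cB$ are smooth away from $0$, and $v_i'$ is bounded. So they differ from their linearizations at the affine map $k_it$ by quadratic errors. With $\bar\xi_i=\|\xi_i\|_{2,B_D(t)}$, this gives $|\cN(t,D)|\lesssim\delta_i(|\xi_i(t)|+\bar\xi_i)$, and $\cN$ differs from its linearization by $O(\delta_i^2(|\xi_i(t)|+\bar\xi_i)\bar\xi_i)$. Moreover, $\int_1^\infty\bar\xi_i^2D^{q-2}dD$ is bounded locally uniformly in $t$. Hence $(\cL_{0,1}v_i)'/\delta_i$ is bounded in $L^2_{\rm loc}$.

Apply Lemma~\ref{la:cacc}. For fixed $D_0$ and large $i$, we have $\sigma_I\ge M_0/4$ on all $I\subset B_{R+1}$ with $D\ge D_0$. Using the scales $D_0<D<2D_0$, we find
\[
\limsup_{i\to\infty}\int_{B_R}(\osc_{[x,x+D_0]}\xi_i)^2dx\le C_RD_0^{1-q}.
\]
So $\xi_i\to\xi$ in $L^2_{\rm loc}$, and $\osc_{B_1}\xi\ge\eta_0$.

Now divide \eqref{eq:resc} by $\delta_i$ and pass to the limit, using \eqref{eq:weak} for $D<1$, where the linearization error is $O(\delta_i^2\|\xi_i\|_{2,I}^2)$. We get $\mathfrak L\xi=f_0$ in the sense of distributions, where $\mathfrak L$ is the linearization of $\cL_{0,\infty}$ at $kt$. Its quadratic form is
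\[
\iint_{D>0}\Big(|k|^q(\osc_I\phi)^2+q|k|^{q-2}\av{\ell_I\,k\cdot\phi}_I^2\Big)D^{q-2}dI,
\]
where $\ell_I$ is the increasing affine function with $\av{\ell_I}_I=0$ and $\|\ell_I\|_{2,I}=1$. The form is positive, translation invariant and homogeneous. So $\mathfrak L$ is a positive multiple of $(-\Delta)^{(1-q)/2}$ on the component along $k$, and another positive multiple on $k^\perp$.

Test with $\phi(\cdot/R)/R$, where $\int\phi\neq0$. Then $|\mathfrak L(\phi(\cdot/R)/R)|\lesssim(R+|t|)^{q-2}$, and $\xi\in L^1(\mu)$, so $f_0=0$ by dominated convergence. By the Liouville theorem of \cite{Fall}, a distributional solution of $(-\Delta)^s\xi=0$ with $0<s<\frac12$ and $\int|\xi|(1+|t|)^{-1-2s}dt<\infty$ is constant. This contradicts $\osc_{B_1}\xi\ge\eta_0$.
\end{proof}

Let $\varsigma=(1-q)/4$. For $z\in B_r(z_0)$ and $j\in\mathbb Z$, put $\rho_j=2^{-j-j_0}r$ and $E_j=\osc_{B_{\rho_j}(z)}\kappa$. Then $E_j\le2E_{j-1}$, and by telescoping
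\[
X(z,\rho_j)\lesssim\rho_j^{1-q}+\sum_{i\le j}2^{-2\varsigma(j-i)}E_i .
\]
Given $\delta_1>0$, choose $j_0$ large, then $\delta$ small, then $r$ small. By the boundedness of $\kappa$ and \eqref{eq:flat}, we can achieve $r^{1-q}\le\delta_1$, $|k(z,\rho_0)|\ge\frac34M_0$, and
\begin{equation}\label{eq:ind}
E_j\le\delta_12^{-\varsigma j}
\end{equation}
for all $j\le0$. If \eqref{eq:ind} holds below $j\geq1$, then $X(z,\rho_j)\le C\delta_12^{-\varsigma j}$ and $|k(z,\rho_j)-k(z,\rho_0)|\le C\delta_1$. Take $\eta_0=1/C$ and $\delta_1$ small. Lemma~\ref{la:decay} then gives \eqref{eq:ind} for $j$. Thus \eqref{eq:ind} holds for all $j$, and $\kappa$ is H\"older continuous near $z_0$.

\subsection{The case \texorpdfstring{$q=1$}{q=1}}
Here $(\cL_{0,r}u)'+T_r\kappa=F_r$, with the continuous functions
\[
T_r=\tau+\int_r^{1/2}\bar s\,\frac{dD}D,\qquad F_r=g'-\tau'u+\frac12\int_r^{1/2}(\sigma_+\beta_++\sigma_-\beta_-)\frac{dD}D .
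\]
By \eqref{eq:mono}, $\sigma_\pm(D)$ and $\bar s(D)$ are at most $C\bar s(2D)$. So $\rho_r=F_r/T_r$ is bounded. The quantities $\sigma$ and $\beta$ at scale $D$ are Lipschitz in $z$ with constant $C/D$. Hence $T_r$ and $F_r$ vary by $O(1)$ on intervals of length $10r$.

\emph{Suppose $T_r(z_0)\to\infty$ as $r\to0$.} Apply Lemma~\ref{la:cacc} to $u(z+r\,\cdot)/r$ with $k=\rho_r(z)$. Then $f=-T_r(z)(v'-k)+O(1)$ on $B_2$, and we obtain
\[
\|\kappa-\rho_r(z)\|_{2,B_r(z)}\lesssim T_r(z)^{-1/2}.
\]
So at scale $r$ the $\beta_\pm$ are within $CT_r^{-1/2}$ of $\rho_r$, and all $\sigma$'s are within $CT_r^{-1/2}$ of $|\rho_r|$. Consequently
\[
r|\partial_r\rho_r|=T_r^{-1}\Big|\rho_r\bar s-\tfrac12\sum_\pm\sigma_\pm\beta_\pm\Big|\lesssim T_r^{-3/2}(\bar s+\sigma_++\sigma_-)\lesssim-r\,T_{2r}^{-3/2}\,\frac d{dr}T_{2r}.
\]
Integration gives $|\kappa-\rho_R|\lesssim T_{2R}^{-1/2}$ almost everywhere, for each small $R$. As $\rho_R$ and $T_{2R}$ are continuous, $\kappa$ has an essential limit at $z_0$.

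\emph{Suppose $T_r(z_0)$ stays bounded.} Then $\bar s(z_0,D)\to0$ as $D\to0$. Since $u$ is Lipschitz, $\sup_{B_r(z_0)}|u-u(z_0)|=o(r)$. By dominated convergence, $T_r$ and $F_r$ now vary by $o(1)$ on $B_r(z_0)$. Test the equation with a mollifier $\phi_r$ at scale $r$ centered at $z_0$. Both $\int\phi_r\kappa$ and, by \eqref{eq:weak}, $\int\phi_r(\cL_{0,r}u)'$ tend to zero. Hence $\sup_{B_r(z_0)}|F_r|\to0$.

Apply Lemma~\ref{la:key}(2) to the continuous map that equals $w_\eps(z_\eps+\cdot)/M$ on $[-r,r]$ and is constant on either side. By \eqref{eq:loc1} it has $\mathcal E\le C\delta$. Its scales $D>r$ contribute at most $Cr^{-1}\sup_{B_r(z_\eps)}|w_\eps-w_\eps(z_\eps)|$. Insert the result into \eqref{eq:loc2}, let $\eps\to0$, and then let $r\to0$. We obtain $(M_0-2\delta)^2/12\le C\delta$. For small $\delta$ this contradicts $M_0>0$.\qed

\section{Higher regularity: Proof of Theorem~\ref{th:main}(2) and (3)}\label{s:smooth}

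If $p$ is even, put $U=\T$. In both cases $U$ is invariant under $z\mapsto z+\frac12$, and $u$ is locally constant in the interior of $Z$. So it suffices to prove the following statement, and to use induction on $\ell$.

\begin{proposition}\label{pr:boot}
Let $\ell\ge2$, and let $u$ be of class $H^{\ell-1}$ near $z_0$ and near $z_0+\frac12$. If $\kappa(z_0)\ne0$ or $p$ is even, then $u$ is of class $H^\ell$ near $z_0$.
\end{proposition}

We need Moser's composition estimate in a form for differences.

\begin{lemma}\label{la:moser}
Let $K$ be a continuous map from an interval into a ball of radius $\eps\le1$ in a Hilbert space. Let $N$ be smooth with bounded derivatives on the concentric ball of radius $C_\ell\eps$. Then, for small $h$,
\[
\|\Delta_h^\ell N(K)\|_{L^2(B_\rho)}\le C(\sup\|N'\|+\eps)\,\|\Delta_h^\ell K\|_{L^2(B_{\rho+5\ell h})}+C_\rho h^\ell,
\]
where $C$ depends only on $\ell$ and on bounds for the derivatives of $N$.
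\end{lemma}

\begin{proof}
With derivatives in place of differences, this follows from the chain rule and the Gagliardo--Nirenberg inequality
\[
\|K^{(i)}\|_{L^{2\ell/i}}\le C\eps^{1-i/\ell}\big(\|K^{(\ell)}\|_{L^2}+C_\rho\eps\big)^{i/\ell}.
\]
For differences, fix a lattice $x_0+h\mathbb Z$. Glue the interpolation polynomials of $K$ at $\ell$ consecutive nodes by a smooth partition of unity. This gives a smooth $\tilde K$ which equals $K$ on the lattice and takes values in the larger ball. Neighboring polynomials differ by $O(\|\Delta_h^\ell K\|)$, so $h^\ell\|\tilde K^{(\ell)}\|\lesssim\|\Delta_h^\ell K\|$ at an adjacent node. On the lattice, $h^{-\ell}\Delta_h^\ell N(K)$ is a local average of $\partial^\ell N(\tilde K)$. Apply the estimate for derivatives to $\tilde K$, and average over $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:boot}]
All balls are centered at $z_0$. Since $\kappa$ is continuous, for each $\eps>0$ there is $r$ such that $K_Iu$ is within $\eps$ of $K_0=(t-\frac12)\kappa(z_0)$ for all $I\subset B_{3r}$. Near $K_0$, the map $\cB$ is smooth, and so are $D^{-p}A_1$, $D^{-p}A_2$ and $D^{-p}P_3$ as functions of $K_Iu$, uniformly in $D$. Put $\xi=h^{-\ell}\Delta_h^\ell u$ and
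\[
\Phi(\rho)=\int_{B_\rho}|\xi|^2+\iint_{I\subset B_\rho}\|K_I\xi\|^2D^q\,dI .
\]
We claim that, for suitable $r$ and $N$, uniformly in $h$,
\begin{equation}\label{eq:Phi}
\Phi(\rho)\le\tfrac12\Phi(\rho')+C_r(\rho'-\rho)^{-N}\qquad\text{for }r\le\rho<\rho'\le2r .
\end{equation}
By the usual iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}, this bounds $\Phi(r)$ independently of $h$ and proves the proposition. Since $\Phi\lesssim h^{-2\ell}$, we may assume $50\ell h\le\rho'-\rho$.

Let $\delta=(\eps(\rho'-\rho))^{1+2/(q+1)}$, and split \eqref{eq:EL0} at the scale $\delta$:
\begin{equation}\label{eq:splitEL}
\cL_{0,\delta}u+(\tau_\delta u-g_\delta)+T^\delta u=V^\delta .
\end{equation}
Here $\tau_\delta$ and $g_\delta$ are the parts of the integrals in $\tau$ and $g$ with $D<\delta$, and
\begin{align*}
T^\delta(z)&=\iint_{I\ni z,\,D>\delta}P_1\frac{dI}{D^3}+\int_\delta^{1/2}\big(P_3(a_{[z,z+D]})+P_3(a_{[z-D,z]})\big)\frac{dD}{D^2},\\
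V^\delta(z)&=\lambda+\iint_{I\ni z,\,D>\delta}P_2\,m_I\frac{dI}{D^3}.
\end{align*}

\emph{Large scales.} If $\kappa(z_0)\ne0$, then $a_I\approx D^2$ for all $I$ that meet $B_{3r}$, by \eqref{eq:mono}. If $p$ is even, the $P_i$ are smooth up to $a=0$ and $q\geq2$. In both cases
\[
T^\delta\ge c\int_\delta^{1/2}D^{q-2}dD\qquad\text{on }B_{3r}.
\]
The single integrals in $T^\delta$, and the first derivatives of the double integrals, have the form $\int_{z\pm\delta}^{z\pm1/2}\Psi(\gamma(z),\gamma(y),y-z)\,dy$ with smooth $\Psi$. Differentiating $\ell$ times in $z$ produces at most $\ell$ derivatives of $\gamma$, evaluated only at $z$, $z\pm\delta$ and $z+\frac12$. So $T^\delta$ and $V^\delta$ have $H^\ell$-norm at most $C\delta^{-N'}$ on $B_{3r}$, for some $N'$. By the Leibniz rule,
\[
\|h^{-\ell}\Delta_h^\ell(T^\delta u-V^\delta)-T^\delta\xi\|_{L^2(B_{2r})}\le C\delta^{-N'}.
\]

\emph{Small scales.} Let $\eta$ be a cutoff function between $B_\rho$ and $B_{(\rho+\rho')/2}$. The term $\tau_\delta u-g_\delta$ is an integral, with respect to $D^qdD\,d\theta$, of smooth functions of $K_Iu$, $m_I$ and $u(z)$. Lemma~\ref{la:moser} and the Cauchy--Schwarz inequality give
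\[
\|\eta\,h^{-\ell}\Delta_h^\ell(\tau_\delta u-g_\delta)\|_{L^2}\le C\delta^{(q+1)/2}\Phi(\rho')^{1/2}+C_r .
\]
Next apply Lemma~\ref{la:moser} with $N=\cB-\cB'(K_0)$, for each fixed $D<\delta$. On the intervals that meet the support of $\eta$, we obtain
\[
h^{-\ell}\Delta_h^\ell\cB(K_Iu)=\cB'(K_0)K_I\xi+R_I,\qquad\iint_{D<\delta}\|R_I\|^2D^qdI\le C\eps^2\Phi(\rho')+C_r .
\]
Finally, $\|K_I(\eta^2\xi)-\eta(x)^2K_I\xi\|\le C\|\xi\|_{2,I}/(\rho'-\rho)$. By the choice of $\delta$, the right side has norm at most $C\eps\Phi(\rho')^{1/2}$ in $L^2(\{D<\delta\},D^qdI)$.

Apply $h^{-\ell}\Delta_h^\ell$ to \eqref{eq:splitEL} and test with $\eta^2\xi$. The estimates above give
\[
\iint_{D<\delta}\eta(x)^2\big(\cB'(K_0)K_I\xi,K_I\xi\big)D^qdI+\int\eta^2T^\delta|\xi|^2\le C\eps\,\Phi(\rho')+C_r\delta^{-N'}\big(1+\Phi(\rho')^{1/2}\big).
\]
The left side is at least $c\Phi(\rho)$. Indeed, $\|K_I\xi\|\le\|\xi\|_{2,I}/D$, so the second term controls the scales $D>\delta$, and it controls all scales if $q>1$. If $q\le1$, then $K_0\ne0$ and $\cB'(K_0)$ is positive definite, so the first term controls the scales $D<\delta$. The constants $c$ and $C$ do not depend on $\eps$ or $r$. Choosing $\eps$ small proves \eqref{eq:Phi}.
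\end{proof}

\appendix

\section{An integral inequality for \texorpdfstring{$3<p<4$}{3<p<4}}\label{a:ineq}

We prove Lemma~\ref{la:key}(3). Put $\ep=q-1\in(0,1)$ and
\begin{gather*}
k_0=\frac1{4-\ep},\qquad H=\frac{3k_0}{(3-\ep)q^q},\qquad k=\frac3{1+2\ep},\qquad\mu=\frac\ep{3+5\ep},\qquad d=\frac\mu{11},\qquad b_*=\frac{6+\ep}{24},\\
\Lambda(\theta)=\frac{k\theta}{k\theta+\bt},\qquad c_*=\int_0^13\theta^2\bt\Lambda^\ep d\theta,\qquad W(\theta)=3\theta^{1+\ep}\bt^{2-\ep},\qquad J=\int_0^1W,\qquad J_1=\int_{1/2}^1W,\\
d_0=\max_{t\ge0}t^q\big(\mu-(t/2)^{1+q/2}\big),\qquad\psi(b)=(c_*b^q-d)\mathbf 1_{\{b>b_*\}},\qquad h(s)=\frac{2s-s^2}{24}.
\end{gather*}
The following elementary facts are verified in Appendix~\ref{a:comp}.

\begin{lemma}\label{la:num}
\begin{enumerate}
\item[(a)] $k^\ep J\le H+\mu$.
\item[(b)] $\mu\le J_1$ and $5d_0/(64J_1)\le d$.
\item[(c)] There is $c=c(q)>0$ such that, for all $s,b\in[0,1]$,
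\[
s(k_0-\tfrac b2)+\psi(b)\ge\tfrac{3q}2sh'(s)-\ep h(s)+cs .
\]
\end{enumerate}
\end{lemma}

On each side of the origin, write $s=\sigma^q$, $b=e\cdot\beta$ and $t=(-b)^+$. These are functions of $y>0$ with values of modulus at most $1$, and $s+|b|^q=O(y^{-q})$. Let $T$ be the integral on the right of Lemma~\ref{la:key}(3), and let $F$ be the left side.

\emph{Step 1: separating the two sides.} By \eqref{eq:split} and concavity,
\[
\sigma_I^q\ge\theta^3s_++\bt^3s_-+3\theta\bt\,|\theta b_++\bt b_-|^q .
\]
The function $e\cdot(w-\av w_{[0,y]})$ is $1$-Lipschitz and equals $-yb/2$ at $0$. Hence $\sigma^2\ge|b|^3/2$, and therefore
\begin{equation}\label{eq:E}
\mu t^q\le\tfrac12st+d_0 .
\end{equation}
Let $j=W\mathbf 1_{(1/2,1)}/J_1$. By (b), $k^\ep W-\mu j\ge0$. Define
\[
\Gamma_\theta(s,b)=\begin{cases}3\theta^{2+\ep}\bt\,\Lambda(\theta)^\ep b^q-d_0\,\bt^\ep j(\theta),&b>b_*,\\0,&0\le b\le b_*,\\-\theta^\ep\big[(k^\ep W-\mu j)(\bt)\,t^q+\tfrac12j(\bt)\,st\big],&b<0.\end{cases}
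\]
We claim that
\[
3\theta\bt\,|\theta b_++\bt b_-|^q\ge\Gamma_\theta(s_+,b_+)+\Gamma_{\bt}(s_-,b_-).
\]
If $b_\pm\ge0$, use $(A+B)^q\ge A^q+B^q$. If $b_\pm\le b_*$, the right side is not positive. By symmetry there remains the case $b_+>b_*$, $b_-<0$. Here use \eqref{eq:E} and the convexity inequality
\[
|A-B|^q\ge\Lambda^\ep A^q-\Big(\frac\Lambda{1-\Lambda}\Big)^\ep B^q,\qquad\text{with }A=\theta b_+,\ B=\bt t_-,\ \frac\Lambda{1-\Lambda}=\frac{k\theta}{\bt}.
\]
Now integrate, substituting $y=\theta D$ or $y=\bt D$ as in Section~\ref{s:max}. We have $\int\theta^{3-\ep}d\theta=k_0$ and $\int(\bt/\theta)^\ep j\,d\theta=5/(64J_1)$. By (a) and (b),
\begin{equation}\label{eq:TF}
T-F\ge\sum_\pm\Big(\int_{\{b\ge0\}}\big(s(k_0-\tfrac b2)+\psi(b)\big)y^{q-2}dy+\int_{\{b<0\}}(k_0s-Ht^q)\,y^{q-2}dy\Big).
\end{equation}

\emph{Step 2: the set $\{b<0\}$.} Let $(y_0,y_1)$ be one of its components. On it, put $\tilde s=(y_0/y)^3s(y_0)$, with $\tilde s=0$ if $y_0=0$. By \eqref{eq:nu} and concavity,
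\[
s\ge\tilde s+\Sigma,\qquad\Sigma=3y^{-3}\int_{y_0}^yr^2|\nu(r)|^qdr .
\]
Also $yt\le\int_{y_0}^y|\nu|$. H\"older's inequality gives $(yt)^q\le q^\ep y^{\ep/q}\int_{y_0}^y|\nu|^qr^{\ep^2/q}dr$, and so
\[
\int_{y_0}^{y_1}t^qy^{q-2}dy\le q^q\int_{y_0}^{y_1}|\nu|^qr^{q-2}\big(1-(r/y_1)^{1/q}\big)dr\le\frac{(4-q)q^q}3\int_{y_0}^{y_1}\Sigma\,y^{q-2}dy .
\]
The last step uses $1/q\le4-q$. Thus we may replace $k_0s-Ht^q$ in \eqref{eq:TF} by $k_0\tilde s$. Note that $k_0\tilde s\ge3\tilde sh'(\tilde s)-\ep h(\tilde s)$, because $(3-\ep)/12\le k_0$.

\emph{Step 3: conclusion.} Put $\tilde s=s$ on $\{b\ge0\}$. By \eqref{eq:nu}, $y^{3q/2}s$ is nondecreasing, and hence so is $y^3\tilde s$. In particular, the singular part of $\tilde s'$ is nonnegative. Almost everywhere, $y\tilde s'\ge-\frac{3q}2\tilde s$ on $\{b\ge0\}$ and $y\tilde s'=-3\tilde s$ on $\{b<0\}$. Since $h'\ge0$, Step 2 and (c) show that each summand in \eqref{eq:TF} is at least
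\[
c\int_{\{b\ge0\}}s\,y^{q-2}dy-\int_0^\infty d\big(y^\ep h(\tilde s)\big).
\]
The last integral vanishes, as $y^\ep h(\tilde s)\to0$ at $0$ and at $\infty$. Hence $T-F\ge2cF$.\qed

\section{Computations}\label{a:comp}

We prove Lemma~\ref{la:num}. We repeatedly use $2\frac{y-1}{y+1}\le\log y\le\frac{y-1}{\sqrt y}$ for $y\ge1$.

\begin{proof}[Proof of (a)]
Let $\eta=\ep(1-\ep)$. The function $f(\ep)=2\log\frac{12}{(4-\ep)(3-\ep)}-q\log q$ vanishes at $0$ and $1$. Its derivative is convex, with $f'(0)=\frac16$ and $f'(1)=\frac23-\log2<0$. So $f\ge0$, that is, $4H\ge(4-\ep)(3-\ep)/12$. Hence
\[
4(H+\mu)\ge1+\eta v,\qquad v=\frac5{6+10\ep}-\frac1{12}.
\]
As $0\le\eta v\le\frac18$, we get $\log4(H+\mu)\ge0.94\,\eta v$.

Next, $J=\Gamma(2+\ep)\Gamma(3-\ep)/8$ equals $\frac14$ at both ends of $[0,1]$. The function $(\log\Gamma)''$ is convex and exceeds $x^{-1}+\frac12x^{-2}$. So $(\log J)''\ge2(\log\Gamma)''(\frac52)\ge0.96$, and $\log4J\le-0.48\,\eta$. Also $\ep\log k\le2\eta/\sqrt{3+6\ep}$. It remains to see that
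\[
\frac2{\sqrt{3+6\ep}}\le0.4+\frac{2.35}{3+5\ep}\le0.48+0.94\,v .
\]
The second inequality is clear. After squaring, the first becomes $1.8075-1.785\ep-2.8\ep^2+24\ep^3\ge0$, which holds on $[0,1]$.
\end{proof}

\begin{proof}[Proof of (b)]
The measure $3\theta\bt^2d\theta$ on $(\frac12,1)$ has mass $\frac5{64}$, and $\bt/\theta$ has mean $\frac35$ with respect to it. Jensen's inequality gives $J_1\ge\frac5{64}(\frac53)^\ep$. By the inequality of the means, $\mu\le\frac18\ep^{3/8}$. Since $\max\ep^{3/8}(\frac35)^\ep<0.62$, we get $\mu\le J_1$.

Let $\varpi=2q/(2+q)\ge(2+\ep)/3$. Substituting $(t/2)^{1+q/2}=\mu z$ and using $z^{2/3}(1-z)\le\frac13$ and $z(1-z)\le\frac14$, we find
\[
d_0=2^q\mu^{1+\varpi}\max_{0\le z\le1}z^\varpi(1-z)\le2^q\mu^{1+\varpi}\,3^{\ep-1}4^{-\ep}.
\]
So $5d_0/(64J_1)\le(\frac35)^\ep d_0\le\frac23\mu^{1+\varpi}$. Moreover,
\[
\log\frac1\mu\ge\log8+\frac{6(1-\ep)}{3+13\ep}\ge2+\frac{1-\ep}{1+\ep}=\frac2\varpi .
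\]
The middle step holds because $\frac{(1-\ep)(7\ep-3)}{(1+\ep)(3+13\ep)}\le0.05<\log8-2$. Thus $\mu^\varpi\le e^{-2}$, and $\frac23e^{-2}<\frac1{11}$.
\end{proof}

\begin{proof}[Proof of (c)]
We have $\Lambda=\theta/(1-\frac23(1-\ep)\bt)$. Jensen's inequality for the measure $3\theta^{2+\ep}\bt\,d\theta$ gives
\begin{equation}\label{eq:cstar}
\frac14\ge c_*\ge\frac3{(3+\ep)(4+\ep)}\Big(\frac{15+3\ep}{11+7\ep}\Big)^\ep\ge\frac3{(3+\ep)(4+\ep)}\Big(1+\frac{4\ep(1-\ep)}{13+5\ep}\Big).
\end{equation}
Let $L=(3+2\ep)/24$, so that $\frac{3q}2sh'-\ep h=Ls(1-s)-\ep s/24$. For $b\le b_*$,
\[
k_0-\tfrac b2-L+\tfrac\ep{24}\ge k_0-\tfrac14-\tfrac\ep{16}>0,
\]
which proves (c) in this range. For $b>b_*$ we use $b^q\ge b^2$. It suffices to show that
\[
\Theta(s,b)=s(k_0-\tfrac b2)+c_*b^2-d-Ls(1-s)+\tfrac\ep{24}s
\]
is positive on $[0,1]\times[b_*,1]$. Its Hessian has determinant $4Lc_*-\frac14<0$, so the minimum lies on the boundary. On the edges $s=0$ and $b=b_*$ we have
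\[
\Theta\ge c_*b_*^2-d\ge\frac{3\cdot49}{576\cdot20}-\frac1{88}>0 .
\]
On the edge $s=1$, $\Theta$ decreases in $b$. On the edge $b=1$, with $\ell_0=\frac12-k_0-c_*+d$,
\[
\Theta=\frac\ep{24}-\ell_0+L(1-s)^2-\Big(\frac q8-\frac12+k_0\Big)(1-s).
\]
The last bracket is at most $(5\ep-3)/24$. Hence
\[
\Theta\ge\frac\ep{24}-\ell_0-\frac{((5\ep-3)^+)^2}{96(3+2\ep)}\ge\frac\ep{24}-\ell_0-\frac{\ep\,(5\ep-3)^+}{240}.
\]
By \eqref{eq:cstar},
\[
(3+\ep)\frac{\ell_0}\ep\le\frac{8-5\ep-\ep^2}{2(16-\ep^2)}-\frac{12(1-\ep)}{(4+\ep)(13+5\ep)}+\frac{3+\ep}{11(3+5\ep)} .
\]
The first fraction is at most $\frac14-\frac5{32}\ep-\frac1{64}\ep^2$, and the second is at least $(1-\ep)(2-\ep)/9$. It follows that
\[
(3+\ep)(3+5\ep)\Big(\frac1{24}-\frac{\ell_0}\ep\Big)\ge P(\ep):=0.0189-0.0111\ep-0.297\ep^2+0.633\ep^3 .
\]
Since $(3+\ep)(3+5\ep)\le32$, we only need $P>\frac2{15}(5\ep-3)^+$. The cubics $P$ and $P-\frac2{15}(5\ep-3)$ attain their minima over $[0,1]$ near $0.331$ and $0.774$, respectively, and both minima exceed $0.005$.
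\end{proof}

\end{document}
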